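# A short proof that adding connected components preserves d-minimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujita proved that a d-minimal expansion of the real field remains d-minimal when all unions of connected components of its definable sets are added, and he described the resulting definable sets. We give a short proof from the definition of d-minimality and the Baire category theorem. The main step is to enumerate a definable family of discrete sets by iterating one definable successor function. The proof extends to every d-minimal expansion of $(\mathbb R,<,+)$.

## 1. Introduction

Let $\mathfrak R$ be an expansion of $(\mathbb R,<)$. *Definable* means definable in $\mathfrak R$ with parameters, and *component* means connected component. For $X\subseteq\mathbb R^n\times\mathbb R^m$, $x\in\mathbb R^n$ and $P\subseteq\mathbb R^n$, write
$$X_x=\{y:(x,y)\in X\},\qquad X_P=X\cap(P\times\mathbb R^m).$$
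The maximum norm is $\|\cdot\|$, and $\pi$ is the projection that forgets the last coordinate.

The structure $\mathfrak R$ is *d-minimal* if for every definable $X\subseteq\mathbb R^{n+1}$ there is $N$ such that each fibre $X_x\subseteq\mathbb R$ is the union of an open set and at most $N$ discrete sets. Let $\mathfrak R^\natural$ be the expansion of $\mathfrak R$ by all sets that are unions of components of some definable set.

**Theorem 1** (Fujita [4, Theorem 1.1]). *Let $\mathfrak R$ be a d-minimal expansion of the ordered field of reals.*

1. *A subset of $\mathbb R^n$ is $\mathfrak R^\natural$-definable if and only if it is a finite union of sets, each of which is a union of components of a definable set.*
2. *$\mathfrak R^\natural$ is d-minimal.*
3. *Every union of components of an $\mathfrak R^\natural$-definable set is $\mathfrak R^\natural$-definable.*

### Previous work

The difficulty is to show that the sets described in (1) are closed under projection. This requires a decomposition theorem.

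Decompositions of definable sets into special submanifolds and into countably many cells are due to Miller [6] and Thamrongthanyalak [8]. Savatovsky [7] obtained related results for expansions of an o-minimal real ordered group by a set of dimension zero.

Fujita's proof, the only proof of Theorem 1 that I know of in the literature, refines these methods to a decomposition into *multi-cells*. It analyses how the Cantor–Bendixson layers of the closures of the fibres accumulate on one another from above and from below. It then proves path and homotopy lifting and uses the simple connectedness of cells. It also relies on definable choice and on Miller's results on fibrewise closures and almost continuity. Fujita also covers expansions of $(\mathbb R,<,+)$ under either of two extra hypotheses [4, Theorem 3.1]: a definable homeomorphism from $\mathbb R$ onto a bounded interval, or a boundedness condition $(\dagger)$ on certain definable submanifolds.

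More recently, Farris and Hieronymi [2] proved a *grid decomposition* theorem over the real field. They develop a theory of stacks and grids, using Miller's results and the dimension theory of $D_\Sigma$ sets. They also show that the uniformity of $N$ in the definition of d-minimality is automatic, which is neither used nor reproved here.

### What is new

**A short, self-contained proof of Theorem 1.** The new step is Lemma 2. It writes a definable set with discrete fibres as a union of countably many definable graphs, in such a way that the *simultaneous* continuity of all the functions is a first-order condition. One Baire category argument then makes all of them continuous on each piece of a finite partition.

The functions are globally defined from the start, so no local branch has to be continued. We need no analysis of frontiers, no lifting, no definable choice, and no earlier theorem on d-minimal structures.

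**A more general statement.** Theorem 1 holds for all d-minimal expansions of $(\mathbb R,<,+)$, with neither of Fujita's extra hypotheses (Section 5).

Several ingredients are known ideas, reproved below. Exhausting a discrete set by finite sets of well-isolated points is a device used by Fornasiero [3] and Hieronymi [5]. The generic continuity of a single definable map is a form of Miller's almost continuity [6]. The deduction of Theorem 1 from a decomposition follows Fujita [4].

In Sections 2–4, $\mathfrak R$ is a d-minimal expansion of the real field.

## 2. Enumerating discrete fibres

This lemma does not use d-minimality.

**Lemma 2.** *Let $Y\subseteq\mathbb R^n\times\mathbb R^m$ be definable with discrete fibres, and let $B=\{x:Y_x\ne\emptyset\}$. There is a countable family of definable maps $g_k=(f_k,r_k):B\to\mathbb R^m\times(0,1]$ with the following properties.*

- **(a)** *For each $x\in B$, the fibre $Y_x$ is the set of all values $f_k(x)$.*
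- **(b)** *If $y\in Y_x$ and $\|y-f_k(x)\|<r_k(x)$, then $y=f_k(x)$.*
- **(c)** *For each definable $M\subseteq B$, the set of points of $M$ at which all the maps $g_k|_M$ are continuous is definable.*

*Proof.* For $(x,y)\in Y$ put
$$\rho(x,y)=\inf\bigl(\{1\}\cup\{\|y-z\|:z\in Y_x,\ z\ne y\}\bigr)>0,\qquad h(x,y)=\|y\|+\frac1{\rho(x,y)}.$$
For each $R>0$, the set $\{y\in Y_x:h(x,y)\le R\}$ is bounded and its points are at least $1/R$ apart, so it is finite. Order $Y_x$ by comparing the tuples $(h(x,y),y_1,\dots,y_m)$ lexicographically. This linear order is definable uniformly in $x$, and every element has finitely many predecessors.

Let $f_0(x)$ be the least element of $Y_x$. Let $s(x,y)$ be the successor of $y$ in $Y_x$, or $y$ itself if $y$ is the greatest element. For $k\in\mathbb N$ set
$$f_{k+1}(x)=s(x,f_k(x)),\qquad r_k(x)=\rho(x,f_k(x)).$$
Each of these maps is definable, and (a) and (b) hold.

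For (c), restrict the $g_k$ to $M$, and restrict $s$ and $\rho$ to $Y_M$. We claim that all the $g_k$ are continuous at $a\in M$ if and only if
$$f_0\text{ is continuous at }a,\text{ and }s,\rho\text{ are continuous at }(a,b)\text{ for every }b\in Y_a.\tag{$*$}$$
Since $(*)$ is a first-order condition on $a$, the claim gives (c).

If $(*)$ holds, then each $f_k$ and $r_k$ is continuous at $a$, by induction on $k$.

Conversely, suppose that all the $g_k$ are continuous at $a$. Let $b\in Y_a$, say $b=f_k(a)$. As $(x,y)\to(a,b)$ in $Y_M$, we have $\|y-f_k(x)\|\to0$ and $r_k(x)\to r_k(a)>0$. By (b), $y=f_k(x)$ on a neighbourhood of $(a,b)$ in $Y_M$. On that neighbourhood $s(x,y)=f_{k+1}(x)$ and $\rho(x,y)=r_k(x)$. Hence $s$ and $\rho$ are continuous at $(a,b)$. ∎

## 3. Decomposition into multi-cells

We use the usual definable cells [1, Chapter 3]. The point $\mathbb R^0$ is the cell of empty type. If $C\subseteq\mathbb R^n$ is a cell of type $w\in\{0,1\}^n$, then:

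- the graph of a continuous definable function $C\to\mathbb R$ is a cell of type $(w,0)$;
- a *band* $\{(x,t)\in C\times\mathbb R:\alpha(x)<t<\beta(x)\}$ is a cell of type $(w,1)$, where $\alpha<\beta$ are continuous definable functions on $C$, and $\alpha\equiv-\infty$ and $\beta\equiv+\infty$ are allowed.

Let $|w|=\sum_i w_i$, and let $p_w$ be the projection onto the coordinates $i$ with $w_i=1$. A graph over $C$ projects homeomorphically onto $C$. A band over $C$ is open in $C\times\mathbb R$ and homeomorphic to it. A band is never contained in a graph. By induction on $n$, these remarks give two facts:

- a cell of type $w$ is connected, and $p_w$ maps it homeomorphically onto an open subset of $\mathbb R^{|w|}$;
- if a cell of type $v$ is contained in a cell of type $w$, then $v\le w$ coordinatewise.

Adapting Fujita's term, call a nonempty definable set $M$ a *multi-cell* if its components are open in $M$ and are cells of one common type $w$. Put $\dim M=|w|$. We need two properties.

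**(M1)** *A multi-cell is a $\sigma$-compact Baire space.* Indeed, it is a locally compact subspace of $\mathbb R^n$.

**(M2)** *If $M'\subseteq M$ are multi-cells and $M'$ has empty interior in $M$, then $\dim M'<\dim M$.* A component $C'$ of $M'$ lies in a component $C$ of $M$, so their types satisfy $v\le w$. If $v=w$, then $p_w(C')$ is open. Then $C'$ is open in $C$ and hence in $M$, a contradiction.

**Theorem 3.** *Every definable subset of $\mathbb R^n$ has a finite partition into multi-cells. For $n\ge1$, the partition can be chosen so that, for each member $M$, the projection $\pi$ maps every component of $M$ onto a component of $\pi(M)$.*

The induction step uses the following lemma.

**Lemma 4.** *Assume Theorem 3 for $\mathbb R^n$. Let $B\subseteq\mathbb R^n$ be definable, and let $g_k:B\to\mathbb R^p$ be countably many definable maps satisfying* (c). *Then $B$ has a finite partition into multi-cells $P$ such that all the maps $g_k|_P$ are continuous.*

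*Proof.* By the assumption, it suffices to partition each multi-cell $M\subseteq B$ in this way. We use induction on $\dim M$.

Every definable subset of $\mathbb R^n$ is $\sigma$-compact, by the assumption and (M1). So a definable subset of $M$ with empty interior in $M$ is meagre in $M$. This applies to the sets
$$(g_k|_M)^{-1}(V)\setminus\operatorname{int}_M\bigl((g_k|_M)^{-1}(V)\bigr),$$
where $V\subseteq\mathbb R^p$ is an open box with rational vertices. These countably many sets cover the set $Z$ of points of $M$ at which some $g_k|_M$ is discontinuous. By the Baire category theorem, $Z$ has empty interior in $M$.

By (c), $Z$ is definable, so we can partition $M\setminus Z$ and $Z$ into finitely many multi-cells. All the $g_k$ are continuous on those in $M\setminus Z$. Those in $Z$ have dimension less than $\dim M$ by (M2), so there are none if $\dim M=0$. Otherwise the induction hypothesis applies to them. ∎

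*Proof of Theorem 3.* The case $n=0$ is trivial. Assume the theorem for $\mathbb R^n$, and let $X\subseteq\mathbb R^{n+1}$ be definable.

**Step 1: reduce to discrete or open fibres.** For $A\subseteq\mathbb R$, let $A^{(0)}=A$, and obtain $A^{(j+1)}$ by deleting the isolated points of $A^{(j)}$.

If $A$ is a union of $N$ discrete sets, then $A^{(N)}=\emptyset$. This is clear for $N=0$. For $N\ge1$, each $a\in A$ has a punctured open neighbourhood $U$ that misses one of the $N$ sets, namely one containing $a$. By induction, $A^{(N-1)}\cap U=(A\cap U)^{(N-1)}=\emptyset$, so $a\notin A^{(N)}$.

Apply this to $A=X_x\setminus\operatorname{int}X_x$, with the $N$ given by d-minimality. The fibre $X_x$ is then partitioned into its interior and the discrete sets $A^{(j)}\setminus A^{(j+1)}$ for $j<N$. Split the interior into four parts, according to whether its component intervals are bounded below and whether they are bounded above.

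All these parts are definable uniformly in $x$. So we may assume that either every fibre of $X$ is discrete, or all components of all fibres are open intervals of the same one of the forms
$$(a,b),\qquad(a,\infty),\qquad(-\infty,b),\qquad\mathbb R.$$

**Step 2: enumerate the components of the fibres.** Code a one-point component by that point. Code intervals of the four forms by $\langle a,b\rangle\in\mathbb R^2$, $a$, $b$ and $0$, respectively. Let $Y_x$ be the set of codes of the components of $X_x$.

The set $Y$ is definable and has discrete fibres. Only the case of bounded intervals needs comment. If $(a',b')$ is disjoint from $(a,b)$, then $a'\ge b$ or $b'\le a$, so the two codes are at distance at least $b-a$.

Take the maps $g_k=(f_k,r_k)$ given by Lemma 2. By Lemma 4, $\pi(X)$ has a finite partition into multi-cells $P$ on each of which all the $g_k$ are continuous. We show that the sets $X_P$ form the required partition of $X$.

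**Step 3: identify the components of $X_P$.** For each component $C$ of $P$ and each $k$, let
$$S_{C,k}=\{(x,t):x\in C\text{ and }t\text{ lies in the component of }X_x\text{ coded by }f_k(x)\}.$$
These sets are cells of one common type, and they cover $X_P$ by (a).

Each $S_{C,k}$ is open in $X_C$. This is clear for a band. A graph is cut out of $X_C$ by the inequality $|t-f_k(x)|<r_k(x)$, by (b). Since $C$ is open in $P$, each $S_{C,k}$ is open in $X_P$.

Any two of these cells are equal or disjoint. If $S_{C,k}$ meets $S_{C',l}$, then $C=C'$ and $f_k,f_l$ agree at some point of $C$. By (b),
$$\{x\in C:f_l(x)=f_k(x)\}=\{x\in C:\|f_l(x)-f_k(x)\|<r_k(x)\}.$$
This set is nonempty, closed and open in $C$. It is therefore all of $C$, and the two cells coincide.

Thus the cells $S_{C,k}$ partition $X_P$ into connected open subsets, so they are its components. Hence $X_P$ is a multi-cell, and $\pi(S_{C,k})=C$ is a component of $\pi(X_P)=P$. ∎

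## 4. Proof of Theorem 1

Write $A\sqsubseteq X$ if $A$ is a union of components of $X$. This relation is transitive. If $A\sqsubseteq X$ and $\varphi:X'\to X$ is continuous, then $\varphi^{-1}(A)\sqsubseteq X'$. In particular, $A\cap X'\sqsubseteq X'$ whenever $X'\subseteq X$.

Call $A$ *basic* if $A\sqsubseteq X$ for some definable $X$. Let $\mathcal S$ be the class of finite unions of basic subsets of $\mathbb R^n$, for all $n$.

**(1)** Every member of $\mathcal S$ is $\mathfrak R^\natural$-definable. Conversely, $\mathcal S$ contains the definable sets and the generators of $\mathfrak R^\natural$, so it suffices to show that it is closed under the first-order operations.

It is closed under finite unions. By the remark on preimages, it is closed under adding, permuting and identifying variables. If $A\sqsubseteq X$ and $A'\sqsubseteq X'$ with $X,X'\subseteq\mathbb R^n$ definable, then
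$$A\cap A'\sqsubseteq X\cap X',\qquad \mathbb R^n\setminus A=(\mathbb R^n\setminus X)\cup(X\setminus A),\qquad X\setminus A\sqsubseteq X.$$
So $\mathcal S$ is closed under intersections and complements.

For projections, let $A\sqsubseteq X$ with $X$ definable. Partition $X$ into multi-cells $M_1,\dots,M_q$ as in Theorem 3. Then $A\cap M_i\sqsubseteq M_i$, and therefore $\pi(A\cap M_i)\sqsubseteq\pi(M_i)$. Hence $\pi(A)=\bigcup_i\pi(A\cap M_i)$ belongs to $\mathcal S$.

**(2)** Let $A\sqsubseteq X$ with $X\subseteq\mathbb R^{n+1}$ definable. Write $X_x=U\cup D_1\cup\dots\cup D_N$, where $U$ is open, the $D_i$ are discrete, and $N$ does not depend on $x$. Then $A_x\cap U\sqsubseteq U$, so $A_x\cap U$ is open. Each $A_x\cap D_i$ is discrete. So the same $N$ works for $A$. For a finite union of basic sets, add the bounds. By (1), $\mathfrak R^\natural$ is d-minimal.

**(3)** Let $A$ be $\mathfrak R^\natural$-definable. By (1), $A=A_1\cup\dots\cup A_q$ with $A_i\sqsubseteq X_i$ and $X_i$ definable. If $A'\sqsubseteq A$, then $A'\cap A_i\sqsubseteq A_i\sqsubseteq X_i$. So each $A'\cap A_i$ is basic, and $A'\in\mathcal S$. ∎

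## 5. Multiplication is not needed

**Theorem 5.** *Theorems 1 and 3 hold for every d-minimal expansion of $(\mathbb R,<,+)$.*

*Proof.* Definability of multiplication was used only for the term $1/\rho$ in Lemma 2. It therefore suffices to prove that lemma in an expansion of $(\mathbb R,<,+)$.

If every fibre $Y_x$ is bounded, use $h=-\rho$ instead. The predecessors of $y\in Y_x$ then form a bounded set whose points are at least $\rho(x,y)$ apart. There are finitely many of them, and the rest of the proof is unchanged.

Otherwise, fix an unbounded fibre $Y_{x_0}$. The set $E=\{\|y\|:y\in Y_{x_0}\}$ is definable and unbounded, and it is countable because $Y_{x_0}$ is discrete. For $e\in E$ put
$$Y^e=\Bigl\{(x,y)\in Y:\ \|y\|\le e+1+\inf_{z\in Y_x}\|z\|\Bigr\}.$$
The fibres of $Y^e$ over $B$ are nonempty and bounded, and $Y=\bigcup_{e\in E}Y^e$.

Apply the construction to each $Y^e$, with $h=-\rho$ and with $\rho$ still computed in $Y$. This gives a countable family $(g_{e,k})_{e\in E,\,k\in\mathbb N}$ satisfying (a) and (b) for $Y$.

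The least-element and successor functions of $Y^e$ are definable uniformly in $e$. So, for definable $M\subseteq B$, condition $(*)$ for $Y^e$ is a single first-order condition on $(e,a)$. As before, it holds exactly when $g_{e,k}|_M$ is continuous at $a$ for every $k$. Quantifying it universally over $e\in E$ gives (c). ∎
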